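\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title[Total variation limits for SEP with slow bonds]{Total Variation Limits for the Symmetric\\ Exclusion Process with Slow Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erhard, Franco and Xu \cite{efx} considered the symmetric exclusion process on a torus made of $k$ boxes of $n$ sites, separated by bonds of strength $n^{-\beta}$, $\beta>1$. They proved that on the time scale $k^2n^{1+\beta}$ the box densities follow a discrete or a continuous heat equation. We strengthen these laws of large numbers to statements in total variation. For every $k$ and $\beta$, and for deterministic as well as product initial data, we identify the law of the whole configuration. In place of the entropy bound $o(nk)$, we show that the relative entropy with respect to local equilibrium is bounded and equals an explicit log-determinant up to $o(1)$. For $\beta>1$, a non-constant profile and any $k=k(n)\ge3$, we then compute the asymptotic distance between the trajectory of the box occupations and the partial exclusion process. It vanishes if and only if $kn^{3-2\beta}+k^3n^{1-\beta}\log n\to0$. The configuration is asymptotically uniform inside the boxes if and only if $k\gg n^{3-2\beta}$. For fixed $k$, both transitions occur at $\beta=3/2$.
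\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A few slow bonds can change the macroscopic behavior of the symmetric exclusion process. Franco, Gon\c calves and Neumann \cite{fgn} showed that a bond of rate $n^{-\beta}$, $\beta>1$, acts as a wall on the diffusive scale. Erhard, Franco and Xu \cite{efx} placed $k$ such bonds at distance $n$ from each other and found that mass crosses them on the scale $k^2n^{1+\beta}$. The densities of the boxes between slow bonds then solve the discrete heat equation if $k$ is fixed, and the heat equation on the torus if $k\to\infty$. The second result is deduced from a relative entropy bound $o(nk)$, for product initial measures with a smooth profile bounded away from $0$ and $1$. The picture proposed in \cite{efx} is that each box is in equilibrium and behaves as one site of a coarser exclusion process.

In this paper we determine the microscopic law behind these limits, and the exact range in which this picture holds in total variation. First, for all values of the parameters, the law at a positive time is local equilibrium multiplied by an explicit Gaussian likelihood ratio. No regularity of the initial data is needed, and a deterministic configuration is allowed.

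Second, equilibrium inside the boxes holds exactly when $k\gg n^{3-2\beta}$. Otherwise the small slope which carries the current through a box can be detected.

Third, we compare the trajectory of the box occupations with the partial exclusion process of Sch\"utz and Sandow \cite{ss}, and we obtain the asymptotics, with constants, of both the relative entropy and the total variation distance. Two effects separate the processes. One is again the slope inside the boxes. The other is memory: a particle that has just crossed a slow bond is likely to cross back.

Let us mention the closest earlier work. Laws of large numbers for symmetric exclusion with conductances can be obtained by duality, see \cite{fa}. For homogeneous bonds, Jara and Menezes \cite{jm} proved entropy bounds of order one in dimension one, and Gon\c calves, Jara, Marinho and Menezes \cite{gjmm} combined that method with a logarithmic Sobolev inequality. Gaussian corrections to local equilibrium appear in the work of Derrida, Lebowitz and Speer \cite{dls} on stationary states, and as reference measures in Bodineau and Dagallier \cite{bd} and Dagallier \cite{da}. The dynamical bounds in these works involve the initial entropy. From deterministic initial data, the law near the mixing time was identified by Lacoin \cite{lac} on the circle and by Chen \cite{chen} on higher dimensional tori; at those times the profile is macroscopically flat. A reduction to partial exclusion, for asymmetric dynamics of fixed size with vanishing slow rates, is discussed in \cite{sz}.

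Our proofs rely on the strong Rayleigh property \cite{bbl}. At a fixed time, it gives a local limit theorem for the particle numbers in a growing family of blocks, and the remaining entropy is dissipated so fast that its initial value plays no role. For trajectories, it controls the conditional law of the configuration given what has been seen at the slow bonds.

Section~\ref{s2} contains the statements and Section~\ref{s3} the estimates on means and correlations. The three theorems are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}. Facts on strongly Rayleigh measures are gathered in the Appendix.

\section{Statement of results}\label{s2}

Let $n\ge2$, $k\ge1$ and $N=nk$. The \emph{boxes} of $\bb T_N=\bb Z/N\bb Z$ are the sets $\{in,\dots,(i+1)n-1\}$, $i\in\bb T_k$. For a bond $e=\{x,x+1\}$, put $\nabla_eu=u(x+1)-u(x)$, and let $u^e$ be $u$ with the two values on $e$ exchanged. The bond is \emph{slow} if $n$ divides $x+1$. Let $\xi_e=\lambda:=\alpha n^{-\beta}$ on slow bonds, where $\alpha>0$, and $\xi_e=1$ on the others. We consider the process $\eta_t\in\{0,1\}^{\bb T_N}$ with generator
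\[
\mc Lf(\eta)=\sum_e\omega_e\,[f(\eta^e)-f(\eta)],\qquad \omega_e=\Theta\xi_e,\qquad \Theta=k^2n(n-1+\lambda^{-1}).
\]
The speed is chosen so that $\sum_e\omega_e^{-1}=1/N$. For $\beta>1$ we have $\Theta\sim k^2n^{1+\beta}/\alpha$, and time $t$ in \cite{efx} is our time $\alpha t/(1+(n-1)\lambda)$.

Inner products and norms on $\bb R^{\bb T_N}$ refer to counting measure. Let $A$ be the generator of one particle, $P_t=e^{tA}$, $p_t^x=P_t\delta_x$ and $\mc E(u)=\sum_e\omega_e(\nabla_eu)^2$. Denote by $\mu_t$ the law of $\eta_t$, by $\rho_t=P_t\rho_0$ its mean, and by $\nu_t$ the product measure with mean $\rho_t$. Set
\[
\chi_t=\rho_t(1-\rho_t),\qquad Y_t(\eta)=(\eta-\rho_t)/\sqrt{\chi_t},\qquad |\eta|=\textstyle\sum_x\eta(x).
\]
Fix $\delta>0$. Unless stated otherwise, the initial law is of one of two types.
\begin{itemize}
\item[(D)] $\eta_0$ is deterministic and $\delta N\le|\eta_0|\le(1-\delta)N$. We put $\nu_t^*=\nu_t(\,\cdot\mid|\eta|=|\eta_0|)$ and $v_t=\sqrt{\chi_t}/\|\sqrt{\chi_t}\|$.
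\item[(P)] $\mu_0$ is a product measure and $\sum_x\chi_0(x)\ge\delta N$. We put $\nu_t^*=\nu_t$ and $v_t=0$.
\end{itemize}
The measures in \cite[Theorem 2.4]{efx} are of type (P). Define the symmetric matrices
\begin{align}
\Phi_t&=\int_0^t\sum_{e=\{x,y\}}\omega_e(\nabla_e\rho_s)^2\big(p^x_{t-s}\otimes p^y_{t-s}+p^y_{t-s}\otimes p^x_{t-s}\big)\,ds,\label{Phi}\\
K_t&=\chi_t^{-1/2}\Phi_t\chi_t^{-1/2}-v_t\otimes v_t.\notag
\end{align}
They involve only the motion of one particle. For a symmetric matrix $K<I$, let
\[
Q[K](y)=-\tfrac12\log\det(I-K)-\tfrac12\la y,K(I-K)^{-1}y\ra,\qquad
\mc H(K)=-\tfrac12\log\det(I-K)-\tfrac12\Tr K.
\]
Finally, write $f_t=d\mu_t/d\nu_t^*$ and $Q_t=Q[K_t](Y_t)$.

\begin{theorem}[The law at a fixed time]\label{fixed}
Fix $\delta,\tau>0$. There are $C,c,N_0>0$, depending only on $\delta$ and $\tau$, such that for all $n,k,\lambda$ with $N\ge N_0$ and all $t\ge\tau$, the matrix $K_t$ has trace norm at most $C$, $I-K_t\ge cI$, and
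\begin{gather}
E_{\mu_t}\big|\log f_t-Q_t\big|+\big|H(\mu_t|\nu_t^*)-\mc H(K_t)\big|\le CN^{-1/200},\label{main1}\\
\int\big|f_t-\min\{e^{Q_t},N^{1/400}\}\big|\,d\nu_t^*\le CN^{-c}.\label{main2}
\end{gather}
In particular, $H(\mu_t|\nu_t^*)\le C$.
\end{theorem}

We do not claim that the exponents in the error terms are optimal. The profile $\rho_t$ is identified through its coefficients $\hat\rho_t(j)=N^{-1}\sum_x\rho_t(x)e^{2\pi\ii j\lfloor x/n\rfloor/k}$.

\begin{proposition}\label{hydro}
Assume $n\lambda\le1$ and let $\vartheta_j=4k^2(1+(n-1)\lambda)\sin^2(\pi j/k)$. For every initial law, $j\in\bb Z$ and $t\ge0$,
\[
|\hat\rho_t(j)-e^{-\vartheta_jt}\hat\rho_0(j)|\le C|j|\sqrt{tn\lambda},
\]
where $C$ is an absolute constant.
\end{proposition}

For $\beta>1$, the $\vartheta_j$ converge to the eigenvalues of minus the discrete Laplacian if $k$ is fixed, and of minus the continuous one if $k\to\infty$. Theorem~\ref{fixed} thus refines Theorems 2.3 and 2.4 of \cite{efx} at once. The laws of large numbers alone follow, for arbitrary initial laws associated to a profile, from Proposition~\ref{hydro} and from \eqref{subg} applied conditionally on $\eta_0$; this is the classical duality argument.

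For the next two theorems, $\alpha>0$ and $\beta>1$ are fixed, $n\to\infty$, and $k=k(n)$ is arbitrary. We assume that the macroscopic profile is not constant:
\begin{equation}\label{ND}
\text{there is a fixed integer $j$, with $1\le j<k$, such that }\liminf_{n\to\infty}|\hat\rho_0(j)|>0.
\end{equation}
Let $\zeta_t(i)$ be the number of particles in box $i$. Denote by $\bar u(x)$ the average of $u$ over the box of $x$, and put $m_t=\rho_t-\bar\rho_t$. Let $\bar\mu_t$ be the law obtained from $\mu_t$ by permuting the sites of each box uniformly at random.

\begin{theorem}[Equilibrium inside the boxes]\label{inside}
Assume \eqref{ND}, fix $t>0$, and let $D=\sum_xm_t(x)^2/\chi_t(x)$. Then $D\asymp n^{3-2\beta}/k$ and
\[
\|\mu_t-\bar\mu_t\|_{\TV}=\erf\big(\sqrt{D/8}\big)+o(1).
\]
\end{theorem}

The \emph{partial exclusion process} is the Markov chain on $\{0,\dots,n\}^{\bb T_k}$ in which a particle jumps from $i$ to $i\pm1$ at rate $\Theta\lambda\frac{\zeta(i)}n\big(1-\frac{\zeta(i\pm1)}n\big)$. Fix $0<\tau<T$. Let $\bb P$ be the law of $(\zeta_t)_{\tau\le t\le T}$, and let $\bb Q$ be the law on $[\tau,T]$ of the partial exclusion process started from the law of $\zeta_\tau$. For an oriented slow bond $(x,y)$, put
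\[
\theta_{xy}=\rho_t(x)(1-\rho_t(y)),\qquad m_{xy}=(1-\rho_t(y))m_t(x)-\rho_t(x)m_t(y).
\]
Summing over the $2k$ oriented slow bonds, define
\begin{equation}\label{sigma}
\sigma^2=\Theta\lambda\sum_{(x,y)}\int_\tau^T\Big\{\frac{m_{xy}^2}{\theta_{xy}}+\frac{2\lambda\log n}{\pi}\Big[4\theta_{xy}^2+(1-\theta_{xy}-\theta_{yx})^2\frac{\theta_{yx}}{\theta_{xy}}\Big]\Big\}\,dt.
\end{equation}

\begin{theorem}[Boxes as sites]\label{path}
Assume \eqref{ND} and $k\ge3$. Then $\sigma^2\asymp kn^{3-2\beta}+k^3n^{1-\beta}\log n$, and
\[
H(\bb P|\bb Q)=(1+o(1))\frac{\sigma^2}2,\qquad \|\bb P-\bb Q\|_{\TV}=\erf\big(\sigma/\sqrt8\big)+o(1).
\]
In particular, $\|\bb P-\bb Q\|_{\TV}\to0$ if and only if $k\ll\min\{n^{2\beta-3},(n^{\beta-1}/\log n)^{1/3}\}$.
\end{theorem}

The condition requires $\beta>3/2$, and the two terms in the minimum exchange roles at $\beta=8/5$. Suppose that $k\to\infty$ and that the initial profiles converge weakly. If $\varrho$ is the corresponding solution of $\partial_t\varrho=\Delta\varrho$ on $\bb T=\bb R/\bb Z$ and $\chi=\varrho(1-\varrho)$, then
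\begin{equation}\label{explicit}
\sigma^2\sim\frac{\alpha^2}2kn^{3-2\beta}\int_\tau^T\!\!\int_{\bb T}\frac{(\partial_u\varrho)^2}{\chi}
+\frac{4\alpha}\pi k^3n^{1-\beta}\log n\int_\tau^T\!\!\int_{\bb T}\big[4\chi^2+(1-2\chi)^2\big].
\end{equation}

We note that the entropy bound of Theorem~\ref{fixed} has the optimal order. In case (P), \eqref{ND} gives $\la1,\Phi_t1\ra=2\int_0^t\mc E(\rho_s)ds\ge cN$. Hence $K_t$ has an eigenvalue bounded away from zero, and $\mc H(K_t)\ge c$. No other product measure $\nu'$ does better, since $H(\mu_t|\nu')=H(\mu_t|\nu_t)+H(\nu_t|\nu')$. If the parameter of $\nu'$ is constant on boxes, as in \cite{efx}, the last term is at least $2\|m_t\|^2\asymp n^{3-2\beta}/k$.

\section{Means and correlations}\label{s3}

In this section and the next, $N$ is large and the constants $C,c>0$ depend only on $\delta$ and $\tau$. As $\tau$ is arbitrary, estimates stated for $t\ge\tau$ will also be used for $t\ge\tau/2$.

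\subsection{The mean profile}
For an interval $B$, let $R(B)=\sum_{e\subset B}\omega_e^{-1}$. By Cauchy--Schwarz,
\begin{equation}\label{osc}
\Big(\sum_{e\subset B}|\nabla_eu|\Big)^2\le R(B)\sum_{e\subset B}\omega_e(\nabla_eu)^2,\qquad
\Big(\sum_e|\nabla_eu|\Big)^2\le\frac{\mc E(u)}N.
\end{equation}
In particular $\|u-[u]\|^2\le\mc E(u)$, where $[u]$ is the average over $\bb T_N$. Put $\kappa(t)=\max\{1,t^{-1/2}\}$ and $p^*(t)=\max_{x,y}p^x_t(y)$.

\begin{lemma}\label{one}
\begin{enumerate}
\item[(a)] For $t>0$, we have $p_t^x(y)\ge e^{-2/t}/N$ and
\[
\|p_t^x\|^2\le p^*(t)\le C\min\{\kappa(t)/N,\ (\Theta t)^{-1/2}+n^{-1}\},\qquad \mc E(p_t^x)\le C\kappa(t)^3/N.
\]
\item[(b)] We have $\int_0^\infty\mc E(\rho_s)ds\le N$ and, for $t\ge\tau$,
\[
c\le\rho_t\le1-c,\quad \mc E(\rho_t)\le CN,\quad \|A\rho_t\|_\infty\le C,\quad \omega_e\big(|\nabla_e\rho_t|+|\nabla_eA\rho_t|\big)\le CN.
\]
\end{enumerate}
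\end{lemma}

\begin{proof}
The spectral theorem gives $\mc E(P_tu)\le\|u\|^2/t$ and $\|AP_tu\|\le\|u\|/t$. Let $B\ni x$ be an interval of $b$ sites. Compare $p^x_{2t}(x)=\|p_t^x\|^2$ with the average of $p_{2t}^x$ over $B$. By \eqref{osc},
\[
p_{2t}^x(x)^{1/2}\le b^{-1/2}+(R(B)/t)^{1/2}.
\]
If $b\le n$, we can choose $B$ inside a box, and then $R(B)=(b-1)/\Theta\le b/N^2$. If $b>n$, then $R(B)\le2b/N^2$, because $n$ consecutive bonds contribute $n/N^2$. The choices $b=\lceil N/\kappa(t)\rceil$ and $b=\min\{n,\lceil\sqrt{\Theta t}\rceil\}$, together with $p^*\le1$, give the two upper bounds on the diagonal. Cauchy--Schwarz extends them off the diagonal. Also, $\mc E(p^x_t)\le2\|p^x_{t/2}\|^2/t$.

For the lower bound we use Nash's argument. Let $u_s=Np_s^x$, $G=-[\log u_s]\ge0$ and $g=-\min\log u_s\ge G$. Since $(a-b)^2\ge ab\log^2(a/b)$ and $\max u_s\ge1$, \eqref{osc} gives
\[
-G'\ge\mc E(\log u_s)/N\ge g^2\ge G^2.
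\]
Thus $G(s)\le1/s$. As $g$ is nonincreasing, $\frac t2g(t)^2\le G(t/2)\le2/t$. This proves (a), and also $c\le\rho_t\le1-c$.

The energy bounds in (b) follow from $\|\rho_0\|^2\le N$, and $|A\rho_t(x)|=|\la p^x_{t/2},A\rho_{t/2}\ra|\le C$. Finally, for any $u$, the increments of $e\mapsto\omega_e\nabla_eu$ are the values of $Au$, and $\sum_e\nabla_eu=0$. Hence $\omega_e|\nabla_eu|\le\sqrt N\|Au\|$. Apply this to $\rho_t$ and to $A\rho_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hydro}]
With $\phi(x)=e^{2\pi\ii j\lfloor x/n\rfloor/k}$, we have
\[
\partial_t\hat\rho_t(j)=-\frac{\Theta\lambda}N\sum_{e\text{ slow}}\nabla_e\rho_t\,\nabla_e\phi.
\]
Replacing $\rho_t$ by $\bar\rho_t$ turns the right hand side into $-\vartheta_j\hat\rho_t(j)$. Since $\Theta\lambda/N\le2k$, the error is at most
\[
C|j|\sum_{e\text{ not slow}}|\nabla_e\rho_t|\le C|j|\,(N\mc E(\rho_t)/\Theta)^{1/2}.
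\]
Integrate in time and use $N^2/\Theta\le n\lambda$.
\end{proof}

\subsection{The two-point function}
For $x\ne y$, let $\varphi_t(x,y)=-\Cov(\eta_t(x),\eta_t(y))$. It is nonnegative by (R1) and (R2) of the Appendix.

\begin{lemma}\label{two}
For $t\ge\tau$, we have $\|\varphi_t\|_\infty+\int_0^\tau\|\varphi_s\|_\infty ds\le C\log N/N$. If $\beta>1$, then also $\|\varphi_t\|_\infty\le C/n$, with $C$ depending in addition on $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Let $\mc L^{(2)}$ be the generator of two exclusion particles. By duality,
\[
\partial_t\varphi_t=\mc L^{(2)}\varphi_t+\sum_e\omega_e(\nabla_e\rho_t)^2\,\mathbf 1\{\{x,y\}=e\},\qquad\varphi_0=0.
\]
By negative correlation, two particles started on $e$ occupy $\{x,y\}$ at time $r$ with probability at most $4p^*(r)^2$. As $\mc L^{(2)}$ is symmetric, $\|\varphi_t\|_\infty\le4\int_0^t\mc E(\rho_s)p^*(t-s)^2ds$. By Lemma~\ref{one}, both quantities in the statement are at most $C/N+CN\int_0^\tau p^*(r)^2dr$. The last integral is at most $C\log N/N^2$. For $\beta>1$, use the second bound on $p^*$ when $r\le k^{-2}$. The integral is then at most $C\log n/\Theta+C\log(2k)/N^2$, and $N/\Theta\le\lambda$.
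\end{proof}

Given a partition of $\bb T_N$ into intervals $B_1,\dots,B_d$, called \emph{blocks}, put $\gamma=\max_i|B_i|R(B_i)$. Let $\Pi$ be the orthogonal projection onto the span of the vectors $\sqrt{\chi_t}\mathbf 1_{B_i}$. Note that $\Pi v_t=v_t$. We write $\|\cdot\|_{\tr}$ for the trace norm.

\begin{lemma}\label{K}
Let $\hat K_t=I-v_t\otimes v_t-\Cov_{\mu_t}(Y_t)$. For $s,t\ge\tau$:
\begin{enumerate}
\item[(a)] $K_tv_t=\hat K_tv_t=0$, $I-K_t\ge cI$, and $0\le K_t-\hat K_t\le C(\log N/N)I$;
\item[(b)] $\|K_t\|_{\tr}\le C$, $\|K_t-\Pi K_t\Pi\|_{\tr}\le C\gamma^{1/4}$, and $\|K_t-K_s\|_{\tr}\le C|t-s|^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S=\operatorname{diag}(\chi_t)-\Phi_t$ and, for a function $G$, let $G_r=P_{t-r}G$. For $e=\{x,y\}$, put $a_r(e)=\rho_r(x)+\rho_r(y)-2\rho_r(x)\rho_r(y)$. Differentiating $\sum_x\chi_rG_r^2$ in $r$, we find
\begin{equation}\label{S}
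\la G,SG\ra=\sum_x\chi_0(P_tG)^2+\int_0^t\sum_e\omega_ea_r(e)(\nabla_eG_r)^2dr.
\end{equation}
The martingale $\la\eta_r,G_r\ra$ shows that $\Var\la\eta_t,G\ra$ is given by the same formula with $a_r+2\varphi_r$ in place of $a_r$. The difference lies between $0$ and $2\int_0^t\|\varphi_r\|_\infty\mc E(G_r)dr$. Splitting at $r=\tau/2$ and using Lemma~\ref{two}, we bound it by $C\|G\|^2\log N/N$.

Since $a_r\ge c$ for $r\ge\tau/2$ and the spectral gap of $A$ is at least $1$, the integral in \eqref{S} is at least $c\|G-[G]\|^2$. In case (P), the first term is at least $\frac\delta2N[G]^2-\|G-[G]\|^2$, so $S\ge cI$. In case (D), $S1=0$, and $\sum\chi_tG=0$ implies $\sum\chi_tG^2\le\|G-[G]\|^2$. As $I-K_t=\chi_t^{-1/2}S\chi_t^{-1/2}+v_t\otimes v_t$, part (a) follows.

(b) By Lemma~\ref{one}, $\int_0^t\mc E(\rho_r)\kappa(t-r)^{3/2}dr\le CN$. With \eqref{Phi}, this gives $\|\Phi_t\|_{\tr}\le C$. It also shows that $\Phi_t$ changes by at most $Ch^{1/4}$ in trace norm if each $p^x_r$ is replaced by a vector $\tilde p^x_r$ with
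\begin{equation}\label{pert}
\|\tilde p^x_r-p^x_r\|^2\le C\min\{\kappa(r),h\kappa(r)^3\}/N,
\end{equation}
because the minimum is at most $h^{1/2}\kappa(r)^2$.

Take first $\tilde p=\chi_t^{1/2}\Pi\chi_t^{-1/2}p$. Comparing $p/\chi_t$ with its block averages and using \eqref{osc},
\[
\|\tilde p-p\|^2\le C\gamma\,\mc E(p/\chi_t)\le C\gamma\big(\mc E(p)+N\|p\|_\infty^2\big).
\]
So \eqref{pert} holds with $h=\gamma$, which proves the second bound. Next let $0<h=t-s\le1$. Since $\|P_hu-u\|^2\le h\mc E(u)$, \eqref{pert} holds for $\tilde p=P_hp$, and $\|P_h\Phi_sP_h-\Phi_s\|_{\tr}\le Ch^{1/4}$. It remains to note that $\|\Phi_t-P_h\Phi_sP_h\|_{\tr}\le C\sqrt h$ and $\|\chi_t-\chi_s\|_\infty\le Ch$.
\end{proof}

\section{Relative entropy and proof of Theorem~\ref{fixed}}\label{s4}

In Section~\ref{s41} we show that $f_t$ is nearly a function of the particle numbers in the blocks. This uses two lemmas proved in Section~\ref{s42}. The theorem is deduced in Section~\ref{s43}.

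\subsection{Main estimate}\label{s41}
Let $\ell=\lfloor N^{1/16}\rfloor$. Fix a partition into blocks such that
\begin{equation}\label{adm}
2\le d\le\ell,\qquad|B_i|\ge N/(2\ell),\qquad\gamma\le(\log N)^{-3},
\end{equation}
and put $\varepsilon=\ell^{-1/2}+\gamma^{1/4}\sqrt{\log N}$. Let $X_i$ be the number of particles in $B_i$, and let
\[
f_t^\circ=E_{\nu^*_t}[f_t\mid X],\qquad J(t)=E_{\mu_t}\log(f_t/f_t^\circ).
\]

\begin{proposition}\label{J}
For $t\ge\tau$, we have $J(t)\le C\varepsilon$.
\end{proposition}

\begin{proof}
Write $H(t)=H(\mu_t|\nu_t)$, $F_t=d\mu_t/d\nu_t$, $w=(\eta-\rho_t)/\chi_t$ and
\[
\mathfrak D(t)=\sum_e\omega_e\int\big[\sqrt{F_t(\eta^e)}-\sqrt{F_t(\eta)}\big]^2d\nu_t.
\]
Yau's inequality \cite[Lemma A.1]{jm} reads
\[
H'(t)\le-\mathfrak D(t)+E_{\mu_t}\Big[\sum_e\omega_e\Big(\frac{\nu_t(\eta^e)}{\nu_t(\eta)}-1\Big)-\partial_t\log\nu_t(\eta)\Big].
\]
For $e=\{x,x+1\}$, the ratio equals $(1+w(x)\nabla_e\rho_t)(1-w(x+1)\nabla_e\rho_t)$. Moreover, $\partial_t\log\nu_t=\la w,A\rho_t\ra$. The linear terms cancel, so the expectation is at most $C\mc E(\rho_t)\|\varphi_t\|_\infty\le C\log N$. By Lemma~\ref{lsi} below,
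\[
H'\le-LJ+C\log N,\qquad L=c/(\gamma\log N).
\]
Put $H^\circ=H-J$ and $h=2\log N/L\le\tau/2$. We integrate over $[t-h,t]$, using only that $H(t-h)\le CN$, and obtain
\[
J(t)\le\sup_{t-h\le s\le t}H^\circ(s)-H^\circ(t)+C/N+C\gamma\log^2N.
\]
In case (P), $H^\circ(s)=E_{\mu_s}\log f_s^\circ$, which is $\mc H(K_s)+O(\varepsilon)$ by Lemma~\ref{counts} below. In case (D) we must add $-\log\nu_s(|\eta|=|\eta_0|)$, which is $\frac12\log(2\pi\sum\chi_s)+O(\varepsilon)$ by Lemma~\ref{llt}. By Lemmas~\ref{one} and~\ref{K}, these expressions vary by at most $Ch^{1/4}\le C\varepsilon$ on $[t-h,t]$.
\end{proof}

\subsection{Two auxiliary results}\label{s42}

\begin{lemma}\label{lsi}
For $t\ge\tau$, we have $J(t)\le C\gamma\log N\,\mathfrak D(t)$.
\end{lemma}

\begin{proof}
The quantity $J(t)$ is the $\nu_t$-mean of the entropy of $F_t$ under $\nu_t(\cdot\mid X)$, which is a product over blocks. By tensorization, it suffices to treat one block $B$ of $b$ sites, with the measure $\pi$ given by $\nu_t$ conditioned on $j$ particles in $B$. By particle--hole symmetry we may assume $1\le j\le b/2$.

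Cryan, Guo and Mousa \cite[Section 4]{cgm} proved that deleting a uniformly chosen element contracts relative entropy by the factor $1-1/j$, whenever the reference law on $j$-element sets is strongly log-concave. This includes strongly Rayleigh laws such as $\pi$. If $\eta'$ is the configuration after the deletion, the chain rule gives
\[
\Ent_\pi(g^2)\le j\,E\big[\Ent(g^2\mid\eta')\big].
\]
Given $\eta'$, the deleted particle has $b-j+1$ possible positions, each of probability between $c/b$ and $C/b$. Any law $q$ on a finite set satisfies $\Ent_q(g^2)\le(2+\log(1/\min q))\Var_q(g)$, see \cite[Theorem A.1]{dsc}. Therefore
\[
\Ent_\pi(g^2)\le\frac{C\log N}b\sum_{x,y\in B}\int[g(\eta^{x,y})-g(\eta)]^2d\pi.
\]
The exchange of $x$ and $y$ is a product of exchanges along bonds of $B$, each used at most twice. Along this path $\log\pi$ varies by at most $C\sum_e|\nabla_e\rho_t|\le C$, by \eqref{osc}. Cauchy--Schwarz with weights $\omega_e$ then bounds each integral by
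\[
CR(B)\sum_{e\subset B}\omega_e\int[g(\eta^e)-g(\eta)]^2d\pi.
\]
Summing over $x$ and $y$ finishes the proof.
\end{proof}

\begin{lemma}\label{counts}
For $t\ge\tau$,
\[
E_{\mu_t}|\log f_t^\circ-Q_t|+E_{\nu_t^*}\min\{1,|\log f_t^\circ-Q_t|\}+|E_{\mu_t}Q_t-\mc H(K_t)|\le C\varepsilon.
\]
\end{lemma}

\begin{proof}
We drop the index $t$. Let $\mc A$ be the event that $|X_i-E_\mu X_i|^2\le\ell|B_i|$ for all $i$. By \eqref{subg}, its complement has probability at most $2\ell e^{-\ell}$ under $\mu$ and under $\nu$. By Lemma~\ref{llt} with $d=1$, $\nu^*\le C\sqrt N\nu$.

We apply Lemma~\ref{llt} to $X$ under $\nu$ and, in case (P), under $\mu$. The covariances are at least $c(N/\ell)I$, by Lemmas~\ref{one} and~\ref{K}. In case (D), we apply it under $\mu$ to $(X_1,\dots,X_{d-1})$. Its covariance is at least $cN\ell^{-2}I$, because $\min_s\sum_{i\le d}(a_i-s)^2\ge\|a\|^2/d$ when $a_d=0$. In this case we also apply it to $|\eta|$ under $\nu$, so that $\nu^*(X=\cdot)$ is approximated by a conditional Gaussian density.

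Ratios of densities are invariant under affine changes of variables. In the variable $\Pi Y\in\operatorname{Ran}\Pi\cap v^\perp$, the Gaussian laws approximating $\mu$ and $\nu^*$ are centered, with covariances $I-\tilde K$ and $I$, where $\tilde K=\Pi\hat K\Pi$. Hence
\[
\log f^\circ=Q[\tilde K](Y)+O(\ell^{-1/2})\quad\text{on }\mc A.
\]
The event $\mc A^c$ contributes $o(1/N)$ to the quantities in the statement. Indeed, $|Q|\le CN$, $\log f^\circ\le CN$ and $E_\mu[(\log f^\circ)^-;\mc A^c]\le\nu^*(\mc A^c)$.

By Lemma~\ref{K}, $I-\tilde K\ge cI$ and $\|\tilde K-K\|_{\tr}\le C\ell\log N/N+C\gamma^{1/4}\le C\varepsilon$. By the resolvent identity, $Q[\tilde K]-Q[K]$ is a constant of size $O(\varepsilon)$ plus a quadratic form of trace norm $O(\varepsilon)$. The first two bounds thus follow once we know that $E\la Y,u\ra^2\le C\|u\|^2$ under $\mu$ and $\nu^*$. For $\mu$ this is \eqref{subg}. For $\nu^*$, split the torus into two halves. On each half, the marginal of $\nu^*$ is at most $C$ times that of $\nu$, because under $\nu$ the particle number in the other half has point probabilities at most $C/\sqrt N$.

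Finally, by Lemma~\ref{K}, $E_\mu\la Y,K(I-K)^{-1}Y\ra=\Tr[K(I-K)^{-1}(I-\hat K)]=\Tr K+O(\log N/N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{fixed}}\label{s43}
The claims about $K_t$ are in Lemma~\ref{K}. Take $\ell$ blocks of nearly equal length. Then $\gamma\le2/\ell$, so \eqref{adm} holds and $\sqrt\varepsilon\le CN^{-1/200}$. By Pinsker's inequality, $\|f_t-f_t^\circ\|_{L^1(\nu_t^*)}\le\sqrt{2J}$. Since $f_t(\log(f_t/f_t^\circ))^-\le(f_t^\circ-f_t)^+$, we also get $E_{\mu_t}|\log(f_t/f_t^\circ)|\le J+\sqrt{2J}$. Proposition~\ref{J} and Lemma~\ref{counts} now give \eqref{main1}.

With $M=N^{1/400}$, the left hand side of \eqref{main2} is at most
\[
\mu_t(f_t>M)+\sqrt{2J}+M\,E_{\nu_t^*}\min\{1,|\log f_t^\circ-Q_t|\}.
\]
Only the first term remains to be bounded. We have $Q_t\le C+\sum_ia_i\la Y_t,u_i\ra^2$ with unit vectors $u_i$, $a_i\ge0$ and $\sum a_i\le C$. By \eqref{subg} and Jensen's inequality, $E_{\mu_t}e^{cQ_t}\le C$. Together with \eqref{main1}, this gives $\mu_t(f_t>M)\le CN^{-c}$. \qed

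\section{Equilibrium inside the boxes}\label{s5}

From now on $\beta>1$, \eqref{ND} holds, and $t$ lies in a fixed interval $[\tau,T]$. Constants may depend on all the fixed data. Note that $n^2/\Theta\le n\lambda=\alpha n^{1-\beta}$ and $\Theta\lambda\sim k^2n$.

\begin{lemma}\label{slope}
We have $\|m_t\|_\infty\le Cn\lambda/k$, $D\asymp n^3\lambda^2/k$ and $\sigma^2\asymp kn^3\lambda^2+k^3n\lambda\log n$. Moreover, \eqref{explicit} holds under the assumptions stated there.
\end{lemma}

\begin{proof}
Let $g_i=\nabla_e\rho_t$ for the slow bond $e$ between boxes $i$ and $i+1$. By Lemma~\ref{one}, $|g_i|\le C/k$, and the bonds that are not slow contribute $O(N^3/\Theta)=o(N)$ to $\mc E(\rho_t)$. By \eqref{ND} and Proposition~\ref{hydro}, $\mc E(\rho_t)\ge N|\hat\rho_t(j)|^2\ge cN$. Hence $\sum_ig_i^2\asymp1/k$.

The increments of $e\mapsto\xi_e\nabla_e\rho_t$ are the values of $A\rho_t/\Theta$, and $A\rho_t$ oscillates by $O(n\lambda/k)$ in a box. So in box $i$ this function interpolates linearly between $\lambda g_{i-1}$ and $\lambda g_i$, up to $o(\lambda/k)$. Summing, we obtain for $0\le l<n$ and $z=l/n$,
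\[
m_t(in+l)=n\lambda\Big[\Big(z-\frac{z^2}2-\frac13\Big)g_{i-1}+\Big(\frac{z^2}2-\frac16\Big)g_i+o(1/k)\Big].
\]
The two polynomials are linearly independent, which gives the claims about $m_t$ and $D$. For the slow bond $(x,y)$ from box $i$ to box $i+1$,
\[
m_{xy}-m_{yx}=m_t(x)-m_t(y)=\tfrac16n\lambda\,[g_{i-1}+4g_i+g_{i+1}+o(1/k)].
\]
Since $\sum_i(g_{i-1}+4g_i+g_{i+1})^2\ge4\sum_ig_i^2$, we get $\sum m_{xy}^2\asymp n^2\lambda^2/k$, and hence the order of $\sigma^2$.

Finally, $|g_i-g_{i-1}|\le C/k^2$ because $\|A\rho_t\|_\infty\le C$. If $k\to\infty$, Proposition~\ref{hydro} and the Arzel\`a--Ascoli theorem show that $\rho_t(\lfloor Nu\rfloor)\to\varrho_t(u)$ and $kg_{\lfloor ku\rfloor}\to\partial_u\varrho_t(u)$ uniformly. Then $m_{xy}=\pm\frac{n\lambda}{2k}(\partial_u\varrho_t+o(1))$, and \eqref{explicit} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inside}]
We may assume that $D$ converges in $[0,\infty]$. The variable $\la\eta,m_t\ra$ has mean $\|m_t\|^2\asymp D$ under $\mu_t$, and conditional mean $0$ given $\zeta$ under $\bar\mu_t$. By \eqref{subg}, its variance is $O(D)$ under both laws. Chebyshev's inequality settles the case $D\to\infty$.

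Suppose that $D$ is bounded. If $k\le\ell$, take the boxes as blocks; then $\gamma\le n\lambda$ and $n\ge N^{15/16}$. Otherwise, group the boxes into $\ell$ nearly equal blocks; then $\gamma\le2/\ell$. In both cases \eqref{adm} holds and $\varepsilon\to0$. By Proposition~\ref{J}, the measure $\mu'=f_t^\circ\nu_t^*$ satisfies $\|\mu_t-\mu'\|_{\TV}\to0$.

Let $U_\zeta$ be the uniform law with box occupations $\zeta$. The law of $\mu'$ given $\zeta$ is $\nu_t(\cdot\mid\zeta)\propto e^{\la h,\eta\ra}U_\zeta$, where $h=a-\bar a$ and $a=\log\frac{\rho_t}{1-\rho_t}$. Since symmetrization contracts total variation,
\[
\|\mu_t-\bar\mu_t\|_{\TV}=E_{\mu_t}\|\nu_t(\cdot\mid\zeta)-U_\zeta\|_{\TV}+o(1).
\]
By Lemma~\ref{slope}, $\|h\|_\infty\le CN^{-1/2}$ and $h=m_t/\chi_t+O(1/N)$. Under $U_\zeta$, the variable $\la h,\eta\ra$ is centered, with variance $\frac n{n-1}\sum_x\bar\eta(1-\bar\eta)h^2$. This variance is $D+o(1)$ in $\mu_t$-probability. By Lemma~\ref{stable}(a), the logarithm of the Laplace transform of $\la h,\eta\ra$ is quadratic up to $O(N\|h\|_\infty^3)=o(1)$. So the distance above is asymptotically the distance between the normal laws $\mc N(\sqrt D,1)$ and $\mc N(0,1)$, which is $\erf(\sqrt{D/8})$.
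\end{proof}

\section{Trajectories and proof of Theorem~\ref{path}}\label{s6}

We compute, to first order, the jump intensities of $\zeta$ given its own past. In Section~\ref{s61} we work in a larger filtration, in which conditional laws are strongly Rayleigh. In Section~\ref{s62} we remove the extra information, and in Section~\ref{s63} we study the likelihood ratio.

In this section \emph{time is not speeded up}. Bonds ring at rates $1$ and $\lambda$, the window becomes $[s_1,s_2]=[\tau\Theta,T\Theta]$, and we keep the symbols $\eta_s,\rho_s,m_s$. Put
\[
\varsigma^2=\lambda\log n+(n\lambda/k)^2,\qquad\Lambda=k\Theta\lambda\varsigma^2.
\]
Then $\lambda=o(\varsigma^2)$, and $\Lambda\asymp\sigma^2$ by Lemma~\ref{slope}. The symbols $O_2$ and $o_2$ denote bounds in $L^2$, uniform over sites and times.

Let $P^0_r$ be the one-particle semigroup with the slow bonds removed, and let $g^r_z=P^0_r(\delta_z-\bar\delta_z)$. The cosine eigenbasis of a box gives
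\[
\|g_z^r\|_1\le2,\qquad\|g_z^r\|\le e^{-r/n^2},\qquad\|g_z^r\|_\infty\le q^*(r):=C(1+r)^{-1/2}e^{-r/n^2}.
\]
Note that $\int q^*\le Cn$, $\int(q^*)^2\le C\log n$ and $\int(q^*)^4\le C$. If $x$ is an endpoint of a box, then
\[
q(r):=g_x^r(x)=\frac2n\sum_{j=1}^{n-1}\cos^2\Big(\frac{\pi j}{2n}\Big)e^{-4r\sin^2(\pi j/2n)}=(\pi r)^{-1/2}+O(r^{-3/2}+n^{-1}),
\]
by comparison with an integral. Consequently,
\begin{equation}\label{q2}
\int_0^{n^2}q(r)^2dr=\frac2\pi\log n+O(1).
\end{equation}

\subsection{Observing the slow bonds}\label{s61}
Let $\mc G_s$ be generated by $\eta_0$, the rings of the slow bonds up to time $s$, and the two occupation variables on the ringing bond just before each ring. The process $\zeta$ is adapted to it. Between rings, the conditional law of $\eta_s$ given $\mc G_s$ evolves by exclusion inside the boxes. At a ring, it is conditioned on two coordinates, which are then exchanged. By (R1), this law is a product over boxes of strongly Rayleigh measures with fixed particle numbers. Denote its mean by $u_s$ and minus its covariances by $\varphi^{\mc G}_s$. Note that $\bar u_s=\bar\eta_s$.

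Consider a ring at time $r$ of a slow bond with endpoint $z$. In the box of $z$, the jump of $u$ is
\begin{equation}\label{jump}
(\eta_r(z)-u_{r-}(z))\delta_z+\psi,\qquad
\psi(w)=-\frac{\eta_{r-}(z)-u_{r-}(z)}{u_{r-}(z)(1-u_{r-}(z))}\,\varphi^{\mc G}_{r-}(z,w)\,\mathbf 1_{w\ne z},
\end{equation}
with $\psi=0$ if $u_{r-}(z)\in\{0,1\}$. The numbers $\varphi^{\mc G}(z,w)$, $w\neq z$, are nonnegative and sum to $u(z)(1-u(z))$. Thus $\|\psi\|_1\le1$, and the conditional mean of $|\psi(w)|$ is $2\varphi^{\mc G}_{r-}(z,w)$.

Fix an oriented slow bond $(x,y)$. A ring of this bond has \emph{type} $(i,j)$ if $(\eta_{r-}(x),\eta_{r-}(y))=(i,j)$. Given the past, the two entries are independent Bernoulli variables with means $u_{r-}(x)$ and $u_{r-}(y)$. Let $\mc N^{ij}$ count the rings of type $(i,j)$, let $M^{ij}$ be its $\mc G$-compensated martingale, and put
\[
W^{ij}_s=\int_{s-n^2}^sq(s-r)\,dM^{ij}_r=O_2(\varsigma).
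\]

\begin{lemma}\label{filter}
For every site $z$ and $s\ge s_1/2$, we have $u_s(z)=\rho_s(z)+O_2(n^{-1/2})$. For $s\in[s_1,s_2]$,
\[
d_s(x):=u_s(x)-\bar u_s(x)=m_s(x)+\sum_{i,j}(j-\rho_s(x))W^{ij}_s+O_2(\sqrt\lambda).
\]
\end{lemma}

\begin{proof}
The conditional mean of the jump of $u$ at a ring of $e$ is $u^e-u$. With $\tilde u=u-\rho$, Duhamel's formula gives
\begin{equation}\label{duh}
d_s(z)-m_s(z)=\la\tilde u_0,g_z^s\ra+\lambda\int_0^s\sum_{e\text{ slow}}\la\tilde u_r^e-\tilde u_r,g_z^{s-r}\ra\,dr+\mc I.
\end{equation}
Here $\mc I$ is the compensated sum of $\la u_r-u_{r-},g^{s-r}_z\ra$ over the rings of the two slow bonds touching the box of $z$. By \eqref{jump}, $E\mc I^2\le C\lambda\log n\le C/n$. By \eqref{subg}, $\bar u_s-\bar\rho_s=O_2(n^{-1/2})$. Hence $a(s)=\max_z\|\tilde u_s(z)\|_{L^2}$ satisfies
\[
a(s)\le Cb(s)+C\lambda\int_0^sq^*(s-r)a(r)\,dr,\qquad b(s):=n^{-1/2}+e^{-s/2n^2}.
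\]
Since $\int_0^sq^*(s-r)b(r)dr\le Cnb(s)$ and $n\lambda\to0$, we get $\sup a/b\le C$. This proves the first claim. It also shows that, for $s\ge s_1$, the first two terms on the right of \eqref{duh} are $O_2(\lambda\sqrt n)$, hence $O_2(\sqrt\lambda)$.

Now take $z=x$. Each of the following four modifications changes $\mc I$ by a term of variance $O(\lambda)$.

(i) We drop the rings before time $s-n^2$, since $\int_{n^2}^\infty(q^*)^2\le C$.

(ii) We drop the terms $\psi$ of \eqref{jump}. Indeed, by Lemma~\ref{two} and the first claim, for $w\neq w'$,
\[
E\varphi^{\mc G}_r(w,w')=\varphi_r(w,w')+\Cov(u_r(w),u_r(w'))\le C/n.
\]
So, at a ring at time $r$, $E\la\psi,g_x^{s-r}\ra^2\le q^*(s-r)\,E\la|\psi|,|g_x^{s-r}|\ra\le Cq^*(s-r)/n$.

(iii) We drop the rings at the other endpoint $x'$ of the box. Indeed, $P_r^0\delta_x$ is monotone along the box, so $|g_x^r(x')|\le1/n$ and $g_x^r(x')^2\le q^*(r)/n$.

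(iv) We replace $u_{r-}(x)$ by $\rho_s(x)$. The difference is $O_2(n^{-1/2}+n^2/\Theta)$, so the variance is at most $C\lambda\log n\,(n^{-1}+n^2\lambda^2)$.

What remains is the sum in the statement, because $\eta_r(x)=j$ after a ring of type $(i,j)$.
\end{proof}

\subsection{The jump intensities of the boxes}\label{s62}
Let $\mc F_s=\sigma(\zeta_r:s_1\le r\le s)\subset\mc G_s$. Since $k\ge3$, a jump of $\zeta$ identifies the bond that was crossed. So $\mc F$ records the rings of types $(1,0)$ and $(0,1)$ after time $s_1$.

\begin{lemma}\label{proj}
For $s\in[s_1+n^2,s_2]$, we have $E[W^{ij}_s\mid\mc F_s]=\mathbf 1_{i\ne j}W^{ij}_s+O_2(\sqrt\lambda)$.
\end{lemma}

\begin{proof}
Let $\iota_r$ be the indicator of $(\eta_r(x),\eta_r(y))=(i,j)$. By Lemma~\ref{filter}, $E[\iota_r\mid\mc G_r]=E\iota_r+O_2(n^{-1/2})$. Therefore
\[
W^{ij}_s=\int_{s-n^2}^sq(s-r)\,\big(d\mc N^{ij}_r-\lambda E\iota_r\,dr\big)+O_2(\lambda\sqrt n).
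\]
If $i\ne j$, this integral is $\mc F_s$-measurable.

Rings with $i=j$ do not change the configuration. Given the whole trajectory of $\eta$, they form a Poisson process of intensity $\lambda\iota_r$. So it suffices to bound the variance of $\lambda\int_{s-n^2}^sq(s-r)\iota_rdr$. By (R3), the law of $\eta_r$ and its law given $\iota_r=1$ can be coupled with at most four discrepancies. Under common clocks, each discrepancy moves as a single particle. Lemma~\ref{one}(a) then gives $|\Cov(\iota_r,\iota_{r'})|\le C|r-r'|^{-1/2}$ for $|r-r'|\le n^2$. The variance is thus at most
\[
C\lambda^2\int_0^{n^2}\!\!\int_0^{n^2}(rr'|r-r'|)^{-1/2}dr\,dr'\le C\lambda^2n\le C\lambda.\qedhere
\]
\end{proof}

Under $\bb Q$, jumps across $(x,y)$ have intensity $b_{xy}=\lambda\bar u_s(x)(1-\bar u_s(y))$, which is a function of $\zeta_s$. Under $\bb P$, their $\mc F$-intensity is
\[
\lambda E[u_s(x)(1-u_s(y))\mid\mc F_s]=:b_{xy}(1+h_{xy}).
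\]
Predictable versions are understood. The left hand side vanishes when $b_{xy}=0$, and we then put $h_{xy}=0$. Always $|h_{xy}|\le n^2$.

From here on, only $\mc G$-adapted variables occur. We may therefore generate the types as $(\mathbf 1\{U<u_{r-}(x)\},\mathbf 1\{U'<u_{r-}(y)\})$, with independent uniform variables $U,U'$ attached to each ring. Using $\rho_r$ in place of $u_{r-}$ produces Poisson processes, independent over bonds and types. Let $Z^{ij}_s$ be the analogue of $W^{ij}_s$ for these processes. By Lemma~\ref{filter}, \eqref{q2} and the formula for the cumulants of a Poisson integral,
\begin{equation}\label{Z}
Z^{ij}_s=W^{ij}_s+O_2(\sqrt\lambda),\qquad E(Z^{ij}_s)^4\le C\lambda,\qquad E(Z^{10}_s)^2\sim\tfrac2\pi\theta_{xy}\lambda\log n.
\end{equation}
The last relation also holds for $Z^{01}$, with $\theta_{yx}$. Define
\[
\tilde h_{xy}=\frac{m_{xy}}{\theta_{xy}}-2Z^{10}+\frac{1-\theta_{xy}-\theta_{yx}}{\theta_{xy}}Z^{01}.
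\]

\begin{lemma}\label{h}
On $[s_1,s_2]$, we have $h_{xy}=O_2(\varsigma)$. On $[s_1+n^2,s_2]$, we have $h_{xy}=\tilde h_{xy}+o_2(\varsigma)$, and $E[h_{xy}^2;|h_{xy}|>\epsilon]=o(\varsigma^2)$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
By \eqref{subg}, outside an $\mc F_s$-measurable event of probability at most $4e^{-\sqrt n}$, we have $|\bar u_s-\rho_s|\le n^{-1/4}+C\varsigma$ at $x$ and $y$. That event is negligible because $|h_{xy}|\le n^2$. Outside it,
\[
h_{xy}=\frac{E[d_s(x)\mid\mc F_s]}{\bar u_s(x)}-\frac{E[d_s(y)\mid\mc F_s]}{1-\bar u_s(y)}+O\big(E[d_s(x)^2+d_s(y)^2\mid\mc F_s]\big).
\]
By Lemma~\ref{filter} and \eqref{Z}, $d=\tilde d+O_2(\sqrt\lambda)$ for a variable $\tilde d=O_2(\varsigma)$ with $E\tilde d^4\le C(\lambda+\varsigma^4)$. Since $|d|\le1$, we have $d^4\le16\tilde d^4+4(d-\tilde d)^2$. So the last term in the display is $o_2(\varsigma)$, and $h_{xy}=O_2(\varsigma)$. For $s\ge s_1+n^2$, Lemma~\ref{proj} gives, up to $O_2(\sqrt\lambda)$,
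\begin{align*}
E[d_s(x)\mid\mc F_s]&=m_s(x)-\rho_s(x)Z^{10}_s+(1-\rho_s(x))Z^{01}_s,\\
E[d_s(y)\mid\mc F_s]&=m_s(y)+(1-\rho_s(y))Z^{10}_s-\rho_s(y)Z^{01}_s.
\end{align*}
Substituting, we obtain $h_{xy}=\tilde h_{xy}+o_2(\varsigma)$. The last claim follows from \eqref{Z} and the inequality $h^2\mathbf 1_{|h|>\epsilon}\le16\epsilon^{-2}\tilde h^4+4(h-\tilde h)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{path}}\label{s63}
Below, sums run over oriented slow bonds and integrals over $[s_1,s_2]$. Put $\phi(h)=(1+h)\log(1+h)-h$. By Girsanov's formula for point processes \cite[Section III.5]{js}, $\bb P$-almost surely,
\[
\log\frac{d\bb P}{d\bb Q}=\mc M+\mc V,\quad
\mc M=\sum\int\log(1+h)\,\big(d\mc N^{10}-b(1+h)ds\big),\quad
\mc V=\sum\int b\,\phi(h)\,ds.
\]
The martingale $\mc M$ has bracket $\la\mc M\ra=\sum\int b(1+h)\log^2(1+h)\,ds$. The functions $2\phi(h)$ and $(1+h)\log^2(1+h)$ are at most $2h^2$ and are equivalent to $h^2$ at $0$. Moreover, $b=\lambda\theta(1+o(1))$ outside the negligible event in the proof of Lemma~\ref{h}. As $n^2=o(\Theta)$, that lemma gives
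\[
E|\la\mc M\ra-\Gamma|+E|2\mc V-\Gamma|=o(\Lambda),\qquad\Gamma:=\lambda\sum\int\theta\,\tilde h^2\,ds.
\]
By \eqref{Z} and \eqref{sigma}, $E\Gamma=\sigma^2+o(\Lambda)$. Hence $H(\bb P|\bb Q)=E\mc V\sim\sigma^2/2$.

We next bound $\Var\Gamma$. Different bonds are independent, and the two orientations can be treated separately. The variables $\tilde h(s)$ and $\tilde h(s')$ of one oriented bond have means $O(\varsigma)$ and are independent if $|s-s'|>n^2$. For $i,j\ge1$, their joint cumulants satisfy
\[
|\kappa_{ij}|\le C\lambda\int_{r\le s\wedge s'}q^*(s-r)^i\,q^*(s'-r)^j\,dr.
\]
In particular $\kappa_{11}=O(\varsigma^2)$, and
\[
|\Cov(\tilde h(s)^2,\tilde h(s')^2)|\le|\kappa_{22}|+C\varsigma(|\kappa_{12}|+|\kappa_{21}|)+C\varsigma^4\mathbf 1_{|s-s'|\le n^2}.
\]
Integrating and summing,
\[
\Var\Gamma\le Ck\Theta\lambda^2\big(\lambda\log^2n+\varsigma\lambda n\log n+n^2\varsigma^4\big)
\le C\Lambda(\lambda\log n+n\lambda\varsigma)+C\Lambda^2\frac{n^2}{k\Theta}.
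\]
So if $\sigma$ is bounded away from zero, $\la\mc M\ra/\sigma^2\to1$ and $\mc V/\sigma^2\to1/2$ in probability.

We may assume that $\sigma\to\sigma_\infty\in[0,\infty]$. Recall that $\|\bb P-\bb Q\|_{\TV}=E(1-e^{-\mc M-\mc V})^+$. If $\sigma_\infty=0$, Pinsker's inequality applies. If $\sigma_\infty=\infty$, then $E\mc M^2\le C\sigma^2$ shows that $\mc M+\mc V\to\infty$ in probability, and the distance tends to $1$. In the remaining case, Lemma~\ref{h} gives Lindeberg's condition for $\mc M$. By the martingale central limit theorem \cite[Section VIII.3]{js}, $\mc M+\mc V$ converges in law to a normal variable of mean $\sigma_\infty^2/2$ and variance $\sigma_\infty^2$. The distance then tends to $\erf(\sigma_\infty/\sqrt8)$. \qed

\section{Appendix}

A bounded random vector $X\in\bb N^d$ is \emph{strongly Rayleigh} if its generating polynomial has no zero with all coordinates in the open upper half-plane. We use the following facts. The first two are from \cite{bbl} and the third is the covering property of \cite{pp}.
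\begin{itemize}
\item[(R1)] The class is closed under independent products, summing or deleting coordinates, and exponential tilting. It is closed under appending the coordinate $N-\sum X_i$, if this is nonnegative. On $\{0,1\}^d$, it contains the product measures and is preserved by symmetric exclusion and by conditioning on a coordinate or on the total.
\item[(R2)] A strongly Rayleigh law on $\{0,1\}^d$ is negatively associated.
\item[(R3)] Such a law can be coupled with its conditioning on the value of one coordinate so that the two samples differ in at most two coordinates.
\end{itemize}
Split $a\in\bb R^d$ into its positive and negative parts. Cauchy--Schwarz, (R2) and Hoeffding's lemma give, for strongly Rayleigh $\eta\in\{0,1\}^d$,
\begin{equation}\label{subg}
Ee^{\la a,\eta-E\eta\ra}\le e^{\|a\|^2/4}.
\end{equation}

Central limit theorems for strongly Rayleigh vectors were proved in \cite{glp,ms}. We need a local version in growing dimension, so we include a proof. The use of a determinantal representation in part (b) below is in the spirit of Knese \cite{kn}.

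\begin{lemma}\label{stable}
Let $X\in\bb N^d$ be strongly Rayleigh, with $\sum X_i\le N$ and covariance $\Sigma$.
\begin{enumerate}
\item[(a)] The function $\Psi(z)=\log Ee^{\la z,X\ra}$ is analytic for $\|z\|_\infty\le1/2$. There, $|D^3\Psi(z)[u,u',u'']|\le CN\|u\|_\infty\|u'\|_\infty\|u''\|_\infty$, with an absolute constant $C$.
\item[(b)] If $\Sigma\ge sI$, then $|Ee^{\ii\la\theta,X\ra}|\le\exp(-2s\|\theta\|^2/\pi^2)$ for $\theta\in[-\pi,\pi]^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_0=N-\sum X_i$ and let $G$ be the generating polynomial of $(X_0,X)$. It is homogeneous, so by (R1) it has no zero with all coordinates in the right half-plane. Thus $\Psi$ is analytic for $\|z\|_\infty<\pi/2$, with $\Psi(0)=0$ and $\operatorname{Re}\Psi\le2N$. The Borel--Carath\'eodory inequality on complex lines through $0$ gives $|\Psi|\le CN$ for $\|z\|_\infty\le1$. Cauchy's estimates prove (a).

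For (b), put $\theta_0=0$, $a_i=\cos\theta_i$ and $b_i=\sin\theta_i$. For real $y,z$, the polynomial $x\mapsto G(x\mathbf 1+ya+zb)$ has only real roots, and $G(\mathbf 1)=1$. By the Helton--Vinnikov theorem, in the form of \cite{lpr}, a homogeneous polynomial of degree $N$ in $(x,y,z)$ with these properties equals $\det(xI+yU+zV)$ for real symmetric $N\times N$ matrices $U,V$. Expanding the logarithm at $(1,0,0)$ gives
\[
\Tr U^2=\sum_{i=0}^da_i^2EX_i-\Var\Big(\sum_{i=0}^da_iX_i\Big),
\]
and likewise for $V$ and $b$. Hence $M=U+\ii V$ satisfies $\Tr M^*M\le N-s\sum_i|e^{\ii\theta_i}-1|^2$. To conclude, note that $|Ee^{\ii\la\theta,X\ra}|^2=\det M^*M\le\exp(\Tr M^*M-N)$.
\end{proof}

\begin{lemma}\label{llt}
In Lemma~\ref{stable}, assume that $d\le\ell=\lfloor N^{1/16}\rfloor$ and $\Sigma\ge cN\ell^{-2}I$. If $j\in\bb Z^d$ and $y=j-EX$ satisfies $\|y\|^2\le\ell N$, then, for large $N$,
\[
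P(X=j)=\frac{\exp(-\frac12\la y,\Sigma^{-1}y\ra)}{\sqrt{\det(2\pi\Sigma)}}\,\big(1+O(\ell^{-1/2})\big),
\]
where the constants depend only on $c$.
\end{lemma}

\begin{proof}
Put $h=\Sigma^{-1}y$ and $r=\ell^{5/2}N^{-1/2}$, so that $\|h\|\le Cr$. By Fourier inversion,
\[
P(X=j)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}Ee^{\la h+\ii\theta,X-j\ra}\,d\theta.
\]
For $\|\theta\|\le r$, Lemma~\ref{stable}(a) shows that the integrand is
\[
\exp\big(-\tfrac12\la y,\Sigma^{-1}y\ra-\tfrac12\la\theta,\Sigma\theta\ra+O(Nr^3)\big),
\]
and $Nr^3\le\ell^{-1/2}$. The law of $X$ tilted by $h$ is strongly Rayleigh, with covariance at least $\Sigma-CNrI\ge\frac c2N\ell^{-2}I$. By Lemma~\ref{stable}(b), for $\|\theta\|>r$ the modulus of the integrand is at most $e^{-c'\ell^3}$ times its value at $\theta=0$. This is negligible, since $\det(2\pi\Sigma)\le(2\pi N^2)^\ell$. Finally, the region $\|\theta\|>r$ carries a fraction at most $2^{d/2}e^{-c'\ell^3}$ of $\int_{\bb R^d}e^{-\la\theta,\Sigma\theta\ra/2}d\theta$.
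\end{proof}

\end{document}
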